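\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\maxrank}{maxrank}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\Exp}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{The Price of Lex-Truthfulness in General Ordinal Settings}
\author{Claude}
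\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much welfare a truthful mechanism can guarantee when $n$ agents report
arbitrary rankings of $m$ outcomes. Gibbard's theorem leaves little room for strongly
truthful mechanisms. Chakrabarty and Swamy proposed \emph{lex-truthfulness} as a way
around it, and left open whether the $O(\log n)$ \emph{rank approximation} available
without incentive constraints can be achieved lex-truthfully.

We show that it cannot, and determine what can be achieved instead. The optimal rank
approximation of a lex-truthful mechanism is $2^{\Theta(\sqrt{\log m})}$ in the worst case
over $n$, whereas strongly truthful mechanisms lose $\Omega(\sqrt m)$. When $m$ is
quasi-polynomially larger than $n$, the advantage disappears altogether:
\emph{random dictatorship is optimal among all lex-truthful mechanisms}, up to a term that
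vanishes with $m$, for rank approximation, for the ordinal welfare factor, and for metric
distortion. In particular, the optimal lex-truthful metric distortion is exactly $3$.

Our positive results come from a general method for constructing lex-truthful mechanisms.
It also yields a mechanism with ordinal welfare factor $m^{-o(1)}$, and one that elects
every three-quarters Condorcet winner with probability arbitrarily close to~$1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In an ordinal mechanism-design problem, each agent privately ranks a set of outcomes, and
a mechanism must use the reported rankings to select a good outcome. Two requirements
compete: agents should not gain by lying, and the selected outcome should serve the agents
nearly as well as any other. When all rankings are allowed, the conflict is severe.
Deterministic truthful mechanisms with at least three possible outcomes are
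dictatorial~\cite{Gibbard73,Satterthwaite75}. A randomized mechanism in which the truthful
lottery stochastically dominates all the alternatives is a mixture of mechanisms that
consult only one agent or consider only two outcomes~\cite{Gibbard77}.

Chakrabarty and Swamy~\cite{CS14} proposed a framework intended to escape these
theorems. They measure welfare by \emph{rank approximation}, which amounts to approximating
all positional scoring rules at once. They relax truthfulness to
\emph{lex-truthfulness} (LT), under which an agent compares lotteries by the probability of
her first choice, then by that of her second choice, and so on. In matching and matroid
markets this relaxation costs nothing: they fully LT-implement a deterministic algorithm
whose rank approximation, $2$, is the best possible for deterministic algorithms. For the
general setting, to which the impossibility theorems actually apply, they showed that the
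optimal rank approximation without incentives is $\Theta(\log n)$, and that rules such as
plurality are LT-implementable. They left open whether good welfare and lex-truthfulness
can be had together.

\subsection{Our contributions}

We determine how far lex-truthfulness takes us beyond Gibbard's theorem. There are three
parts to the answer. Throughout, $n$ is the number of agents, $m$ is the number of
outcomes, and logarithms are to base $2$.

\begin{enumerate}
\item We prove an impossibility theorem for LT mechanisms. With enough outcomes, none of
them improves on random dictatorship under any of three standard ordinal welfare measures.
\item We give a general method for designing LT mechanisms, and use it to match the
impossibility theorem: the optimal LT rank approximation is $2^{\Theta(\sqrt{\log m})}$.
\item We use the same method to obtain approximate versions of popularity and
Condorcet-consistency that strongly truthful mechanisms miss by polynomial factors.
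\end{enumerate}
We describe these in turn.

\paragraph{Limits of lex-truthfulness (Section~\ref{sec:lower})}
Random dictatorship returns the top choice of a uniformly random agent. It has rank
approximation at most $n$, ordinal welfare factor at least $1/n$, and metric distortion at
most $3-2/n$. Without incentive constraints, one can achieve $O(\log n)$, $1/2$, and
$2.1248$ respectively~\cite{CS14,Fishburn84,CFH+26}. We show that none of this improvement
is available lex-truthfully. For every $\eps\in(0,1]$, once
$m\geq(n/\eps)^{O(\log n)}$, every LT mechanism has
\[
\text{rank approximation}\geq\frac{n}{1+\eps},\quad
\text{ordinal welfare factor}\leq\frac{1+\eps}{n},\quad
\text{metric distortion}\geq 3-\frac{2(1+\eps)}{n}
\]
(Corollary~\ref{cor:rd}). All three bounds come from a single profile
(Theorem~\ref{thm:tree}). In it, one outcome is in the top $r$ of every agent, yet the
mechanism almost always returns an outcome that is in the top $r$ of at most one agent.
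No anonymity, neutrality or efficiency assumption is made.

The proof starts from the fact that an LT mechanism must fix the probability of an outcome
by looking only at what the agents rank \emph{above} it. We hide the good outcome behind
two long lists of decoys, each supported by half of the agents. From this vantage point it
cannot be told apart from one of a large crowd of equally good outcomes, so it receives
little probability. We then hide the decoys in the same way, and recurse.

\paragraph{Optimal rank approximation (Sections~\ref{sec:claims} and~\ref{sec:rank})}
The recursion is expensive in outcomes, and as a function of $m$ it gives a lower bound of
$2^{(1-o(1))\sqrt{\log m}}$ (Corollary~\ref{cor:m}). We show that this is the right
form by giving a polynomial-time LT mechanism with rank approximation
$2^{(3+o(1))\sqrt{\log m}}$ (Theorem~\ref{thm:rank}). It follows that a single LT mechanism
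approximates every positional scoring rule within a factor $m^{o(1)}$. Strongly truthful
mechanisms lose $\Omega(\sqrt m)$.

In our mechanism, each outcome \emph{claims} some probability using only what it can see
above itself, and a default outcome receives the rest. Two difficulties arise. The claims
must sum to at most $1$, although no claimant sees the whole profile. And the agents must
be unable to manipulate the probability left for the default. We resolve the first by
observing that, of any two claimants, at least one can detect the other. We resolve the
second once and for all by a completion lemma (Lemma~\ref{lem:complete}).

\paragraph{Popularity and Condorcet winners (Section~\ref{sec:popular})}
We give an LT mechanism with ordinal welfare factor $m^{-O(1/\log\log m)}$
(Theorem~\ref{thm:owf}). We also give a deterministic, fully LT-implementable rule that
elects an outcome whenever it beats every other outcome by more than a three-quarters
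majority (Theorem~\ref{thm:condorcet}). For strongly truthful mechanisms, both the ordinal
welfare factor and the guaranteed probability of such a winner are $O(1/\sqrt m)$
(Appendix~\ref{app:strong}).

Two gaps remain. We do not determine the constant in the exponent of the rank
approximation. For the ordinal welfare factor our bounds in terms of $m$ do not match: the
optimum lies between $m^{-O(1/\log\log m)}$ and $2^{-\Omega(\sqrt{\log m})}$.

\subsection{Other related work}

Lex-truthfulness was introduced independently by Cho~\cite{Cho12}, under the name
DL-strategyproofness. It has mostly been studied for random
assignment~\cite{SchulmanV12,MennleS21}, where its connection to invariance under changes
low in an agent's list is well known. In voting, this invariance corresponds to Woodall's
later-no-harm and later-no-help properties, which are incompatible with
Condorcet-consistency~\cite{Woodall97}. Our Lemma~\ref{lem:char} is a routine version of
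these observations, and extends the pseudomonotonicity characterization of~\cite{CS14}
from social choice functions to lotteries.

Procaccia~\cite{Procaccia10} initiated the approximation of scoring rules by strongly
truthful mechanisms. Brandt, Lederer and Romen~\cite{BLR22} showed that such mechanisms
can guarantee a Condorcet winner probability at most $2/m$. Brandt and
Lederer~\cite{BL25} study weak truthfulness, a notion less demanding than ours, to which
our lower bounds do not apply. The ordinal welfare factor is due to Bhalgat, Chakrabarty
and Khanna~\cite{BCK11}. It quantifies popularity, and maximal
lotteries~\cite{Fishburn84} attain the value $1/2$.

Metric distortion was introduced by Anshelevich et al.~\cite{ABE+18}. The guarantee for
random dictatorship is due to Anshelevich and Postl~\cite{AP17}; Feldman, Fiat and
Golomb~\cite{FFG16} study it together with truthfulness. Charikar et al.~\cite{CRWW24}
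were the first to beat $3$, and the unconstrained optimum now lies between
$2.1126$~\cite{CR22} and $2.1248$~\cite{CFH+26}. Barriers at $3$ are known under other
restrictions, for instance for rules that see only plurality scores~\cite{GHS20} and for
online arrivals of candidates~\cite{FOS26}. Ours allows full access to the profile and
comes only from incentives. The $\{1,3\}$-valued metrics that we use are standard, and
tree-structured groups of voters also appear in the lower bound of Skowron and
Elkind~\cite{SE17} for single transferable vote.

\section{Preliminaries}\label{sec:prelim}

There is a set $N$ of $n\geq2$ agents and a set $O$ of $m\geq2$ outcomes. Each agent $j$
has a strict ranking $\succ_j$ of $O$, and every ranking is allowed. We write
$\succ\,=(\succ_1,\ldots,\succ_n)$ for a profile, $\pos(\succ_j,c)$ for the position of
$c$ in $\succ_j$, and $c\succeq_j b$ if $c\succ_j b$ or $c=b$. A \emph{mechanism} $\cM$
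maps profiles to lotteries over $O$, and $\cM_c(\succ)$ is the probability that it gives
to $c$. Let $H_m=\sum_{i=1}^m 1/i$.

\paragraph{Truthfulness}
A lottery $p$ \emph{lex-dominates} a lottery $q\neq p$ with respect to $\succ_j$ if
$p(c)>q(c)$ for the $\succ_j$-best outcome $c$ on which they differ.

\begin{definition}[\cite{CS14,Cho12}]
A mechanism is \emph{lex-truthful} (LT) if, for every agent and all reports of the others,
the lottery that she obtains by reporting her true ranking equals or lex-dominates the
lottery that she obtains by any other report. It is \emph{strongly truthful} if the former
always stochastically dominates the latter. A social choice function $f$ is
\emph{fully LT-implementable} if for every $\eps>0$ some LT mechanism returns $f(\succ)$
with probability at least $1-\eps$ on every profile $\succ$.
\end{definition}

\paragraph{Welfare}
Let $\rank_r(c;\succ)$ be the number of agents who have $c$ in their top $r$, and let
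$\maxrank_r(\succ)=\max_c\rank_r(c;\succ)$. We drop $\succ$ when it is clear. We use three
measures of the quality of a mechanism $\cM$. In each, the expectation is over
$c\sim\cM(\succ)$.
\begin{itemize}
\item $\cM$ has \emph{rank approximation} $\alpha$ if
$\Exp[\rank_r(c)]\geq\maxrank_r/\alpha$ for every profile and every $r$. It then
$\alpha$-approximates every positional scoring rule with nonnegative scores~\cite{CS14}.
\item $\cM$ has \emph{ordinal welfare factor} (OWF) $\gamma$ if
$\Exp\bigl[|\{j:c\succeq_j o\}|\bigr]\geq\gamma n$ for every profile and every $o\in O$.
\item A metric $d$ on $N\cup O$ is \emph{consistent} with $\succ$ if $a\succ_j b$ implies
$d(j,a)\leq d(j,b)$. $\cM$ has \emph{metric distortion} $D$ if
$\Exp\bigl[\sum_j d(j,c)\bigr]\leq D\cdot\min_o\sum_j d(j,o)$ for every profile and every
consistent metric.
\end{itemize}
Random dictatorship is strongly truthful, hence LT. It always returns some agent's top
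choice, so it has rank approximation $n$ and OWF $1/n$. Its metric distortion is
$3-2/n$~\cite{AP17}.

\section{The structure of lex-truthful mechanisms}\label{sec:structure}

\subsection{Prefix-monotonicity}

The \emph{upper list} $\up(\succ_j,c)$ is the sequence of outcomes that $j$ ranks above
$c$, in her order.

\begin{definition}
A mechanism $\cM$ is \emph{prefix-monotone} if $\cM_c(\succ)\geq\cM_c(\succ')$ whenever
$\up(\succ_j,c)$ is an initial segment of $\up(\succ'_j,c)$ for every agent $j$.
\end{definition}

A sequence counts as an initial segment of itself. So in a prefix-monotone mechanism, the
probability of $c$ is determined by the upper lists of $c$.

\begin{lemma}\label{lem:char}
(i) Every LT mechanism is prefix-monotone.

\noindent(ii) If $\cM$ is prefix-monotone and $\eps\in(0,1)$, then there is an LT mechanism
$\cM'$ with $\cM'_c(\succ)\geq(1-\eps)\cM_c(\succ)$ for all $c$ and $\succ$.
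\end{lemma}

\begin{proof}
For part (i), we may change the rankings one at a time, so suppose that $\succ$ and
$\succ'$ differ only for agent $j$. Let $\up(\succ_j,c)=(a_1,\ldots,a_k)$. Both $\succ_j$
and $\succ'_j$ begin with this sequence. We claim that
$\cM_{a_i}(\succ)=\cM_{a_i}(\succ')$ for all $i\leq k$. Otherwise, consider the least $i$
for which this fails. Whichever of the two rankings gives $a_i$ the smaller probability,
an agent who has that ranking gains by reporting the other one. This proves the claim.
Since $c$ is the next outcome in $\succ_j$, lex-truthfulness for the true ranking $\succ_j$
now gives $\cM_c(\succ)\geq\cM_c(\succ')$.

For part (ii), we use the perturbation of~\cite{CS14}. Fix $u_1>\cdots>u_m>0$ summing to
$1$. Let $\cU$ pick a uniformly random agent and return her $i$-th choice with probability
$u_i$, and set $\cM'=(1-\eps)\cM+\eps\,\cU$. Suppose that $j$ reports
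$\succ'_j\neq\succ_j$, and let $c$ be the outcome of $\succ_j$ in the first position where
the two differ. The outcomes above $c$ have unchanged upper lists, so their probabilities
under $\cM$ and $\cU$ are unchanged. The upper list of $c$ is strictly extended, so its
probability does not increase under $\cM$ and strictly decreases under $\cU$. Thus the
truthful lottery lex-dominates the other.
\end{proof}

\subsection{Building mechanisms from claims}\label{sec:claims}

Prefix-monotone weights are easy to write down. What is hard is to make them sum to
exactly $1$, since rescaling makes the probability of $c$ depend on outcomes below $c$. We
give the remainder to a fixed \emph{default} outcome $z\in O$. The remainder must then be
prefix-monotone too. We arrange this by hiding from each outcome everything below $z$, and
making it assume the worst about what is hidden.

For $c\neq z$, the \emph{record} of $c$ at agent $j$ is the following sequence of length
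$m$. Let $k=\min\{\pos(\succ_j,c),\pos(\succ_j,z)\}$. The first $k-1$ entries are the top
$k-1$ outcomes of $j$, in order. If $c\succ_j z$, all the remaining entries are a blank
symbol $\bot$, and we call the record \emph{open}. Otherwise they are all a wildcard symbol
$\top$. We order symbols by $\bot<b<\top$ for all $b\in O$, with distinct outcomes
incomparable, and we compare records entry by entry.

\begin{definition}
A \emph{claim rule} assigns to every $c\neq z$ a number $w_c\geq0$ that is a function of
the $n$ records of $c$. It is \emph{antitone} if $w_c$ does not increase when the records
of $c$ increase. It is \emph{feasible} if $\sum_{c\neq z}w_c\leq1$ on every profile.
\end{definition}

\begin{lemma}[Completion]\label{lem:complete}
Let $w$ be an antitone and feasible claim rule. The mechanism with $\cM_c=w_c$ for
$c\neq z$ and $\cM_z=1-\sum_{c\neq z}w_c$ is prefix-monotone.
\end{lemma}

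\begin{proof}
Let $c\neq z$, and suppose that $\up(\succ_j,c)$ is an initial segment of
$\up(\succ'_j,c)$ for all $j$. If $z\succ_j c$, the record of $c$ at $j$ is the same in
both profiles. Otherwise, its record under $\succ$ is $\up(\succ_j,c)$ followed by blanks,
and its record under $\succ'$ also begins with $\up(\succ_j,c)$. So no record of $c$
decreases in passing from $\succ$ to $\succ'$, and $w_c(\succ)\geq w_c(\succ')$.

Next suppose that $\up(\succ_j,z)$ is an initial segment of $\up(\succ'_j,z)$ for all $j$,
and consider any $c\neq z$. If $c\succ_j z$, the record of $c$ at $j$ is the same in both
profiles. Otherwise, its record under $\succ$ is $\up(\succ_j,z)$ followed by wildcards,
and its record under $\succ'$ also begins with $\up(\succ_j,z)$. So no record of $c$
increases, and $w_c(\succ)\leq w_c(\succ')$. Summing over $c$ gives
$\cM_z(\succ)\geq\cM_z(\succ')$.
\end{proof}

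We will use the following form. Given $t$ antitone and feasible claim rules
$w^1,\ldots,w^t$, apply Lemma~\ref{lem:complete} to $\frac1{2t}\sum_i w^i$, and then
Lemma~\ref{lem:char}(ii) with $\eps=\frac12$. The result is an LT mechanism $\cM$ with
\begin{equation}\label{eq:combine}
\cM_z\geq\frac14,\qquad\text{and}\qquad
\cM_c\geq\frac{w^i_c}{4t}\quad\text{for all $c\neq z$ and all $i$.}
\end{equation}

\section{Limits of lex-truthfulness}\label{sec:lower}

All our lower bounds follow from the next theorem. It is stated for prefix-monotone
mechanisms, so it also covers every pointwise limit of LT mechanisms, and in particular
every fully LT-implementable social choice function.

\begin{theorem}\label{thm:tree}
Let $K\geq1$ and $\lambda\geq2$ be integers, and let $m\geq2(2\lambda)^K$. For every
prefix-monotone mechanism $\cM$, there are a profile $\succ$, a position $r$, and an
outcome $o^*$ that every agent ranks in position $r$, such that
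\[
\Exp_{c\sim\cM(\succ)}\bigl[\rank_r(c;\succ)\bigr]\leq\ceil{\frac{n}{2^K}}+\frac{Kn}{\lambda}.
\]
\end{theorem}

\begin{proof}
We may assume that $\cM$ is neutral, that is, $\cM_{\sigma(c)}(\sigma(\succ))=\cM_c(\succ)$
for every permutation $\sigma$ of $O$. Indeed, the average
$\overline\cM_c(\succ)=\frac1{m!}\sum_\sigma\cM_{\sigma(c)}(\sigma(\succ))$ is neutral and
prefix-monotone. If the conclusion holds for $\overline\cM$ on $\succ$, then by averaging
it holds for $\cM$ on some $\sigma(\succ)$.

Take a complete binary tree whose root has depth $0$ and whose leaves have depth $K$.
Place the agents at the leaves, at most $\ceil{n/2^K}$ at each. For a node $v$, let $S_v$
be the (possibly empty) set of agents in its subtree. Give each node $v$ of depth $h$ its
own \emph{block} $B_v$, which is a sequence of $\lambda^h$ outcomes. The blocks are
disjoint, and use $\sum_{h=0}^K(2\lambda)^h\leq m$ outcomes in all.

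Each agent first lists the blocks on the path from her leaf to the root, in that order.
She then lists all the other blocks by decreasing depth, and from left to right within a
depth. Unused outcomes come last. Call this profile $\succ$. Let $o^*$ be the only outcome
in the root's block, and let $r=\sum_{h=0}^K\lambda^h$. Every agent has $o^*$ in position
$r$, and an outcome of $B_v$ is in the top $r$ of exactly the agents in $S_v$.

\begin{claim}\label{clm:block}
For every internal node $v$, we have $\sum_{a\in B_v}\cM_a(\succ)\leq1/\lambda$.
\end{claim}

Given the claim, the theorem follows. An outcome in a leaf block has $\rank_r$ at most
$\ceil{n/2^K}$, and an unused outcome has $\rank_r$ equal to $0$. The internal blocks
contribute at most $\sum_{v\text{ internal}}|S_v|/\lambda=Kn/\lambda$ to the expectation.

To prove the claim, fix $a\in B_v$. Let $u$ and $w$ be the left and right children of $v$,
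and write $B_u=(p_1,\ldots,p_L)$ and $B_w=(q_1,\ldots,q_L)$, where $L=\lambda|B_v|$. Let
$X$ be the set of outcomes in $B_u$, $B_w$ and $B_v$. For each agent $j$, let $P_j$ be the
part of her ranking that precedes her best outcome of $X$. By construction,
\begin{equation}\label{eq:real}
\up(\succ_j,a)\ \text{ begins with }\
\begin{cases}
P_j,\,q_1,\ldots,q_L & \text{if } j\in S_w,\\
P_j,\,p_1,\ldots,p_L & \text{if } j\notin S_w.
\end{cases}
\end{equation}
For $j\in S_u\cup S_w$, this holds because $B_v$ directly follows the child's block on her
path. For $j\notin S_v$, none of $u,w,v$ is on her path, so she lists $B_u$ before $B_w$
and $B_v$.

Let $\succ'$ be obtained from $\succ$ by giving each agent $j\in S_w$ a ranking that begins
with $P_j,p_L,p_{L-1},\ldots,p_1$. For $1\leq i\leq L$, choose a permutation $\sigma_i$ of
$O$ that fixes every outcome outside $X$, fixes $p_1,\ldots,p_{i-1}$, maps $p_i$ to $a$,
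and maps $p_L,p_{L-1},\ldots,p_{i+1}$ to $q_1,q_2,\ldots,q_{L-i}$ respectively. The
prescribed images are distinct, so such a permutation exists. In the profile
$\sigma_i(\succ')$, the upper list of $a$ is
\[
P_j,\,q_1,\ldots,q_{L-i}\quad\text{if } j\in S_w,\qquad\text{and}\qquad
P_j,\,p_1,\ldots,p_{i-1}\quad\text{if } j\notin S_w.
\]
By \eqref{eq:real}, each of these is an initial segment of $\up(\succ_j,a)$.
Prefix-monotonicity and neutrality give
\[
\cM_a(\succ)\leq\cM_a\bigl(\sigma_i(\succ')\bigr)=\cM_{p_i}(\succ').
\]
The profile $\succ'$ does not depend on $i$, so summing over $i$ yields
$L\cdot\cM_a(\succ)\leq1$. Summing over $a\in B_v$ proves the claim.
\end{proof}

We now translate the theorem into the three welfare measures. On its profile, let
$\rho=\Exp[\rank_r(c)]$. Since $\maxrank_r=n$, the rank approximation is at least $n/\rho$.
An agent weakly prefers $c$ to $o^*$ exactly when $c$ is in her top $r$, so the OWF is at
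most $\rho/n$.

For the metric distortion, let $d(j,c)=1$ if $c$ is in the top $r$ of $j$, and
$d(j,c)=3$ otherwise. Put any two agents, and any two outcomes, at distance $2$. This is a
metric, because every triangle has side lengths $(2,2,2)$, or one side of length $2$ and
two sides in $\{1,3\}$. It is consistent with the profile. The total distance from the
agents to $c$ is $3n-2\rank_r(c)$, which equals $n$ for $o^*$. So the metric distortion is
at least $3-2\rho/n$.

\begin{corollary}\label{cor:rd}
For every $n\geq2$ and $\eps\in(0,1]$, there is $m_0=(n/\eps)^{O(\log n)}$ such that for
$m\geq m_0$, every LT mechanism has rank approximation at least $n/(1+\eps)$, OWF at most
$(1+\eps)/n$, and metric distortion at least $3-2(1+\eps)/n$.

Hence, for each $n$ and unrestricted $m$, the optimal values for LT mechanisms are exactly
$n$, $1/n$ and $3-2/n$, and random dictatorship attains all three.
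\end{corollary}

\begin{proof}
Take $K=\ceil{\log n}$ and $\lambda=\ceil{Kn/\eps}$ in Theorem~\ref{thm:tree}. Then
$\rho\leq1+\eps$.
\end{proof}

\begin{corollary}\label{cor:m}
There is a function $g(m)=2^{(1-o(1))\sqrt{\log m}}$ such that for all $n\geq 2$ and
$m\geq8$, every LT mechanism has rank approximation at least $\frac16\min\{n,g(m)\}$ and
OWF at most $6/\min\{n,g(m)\}$.
\end{corollary}

\begin{proof}
Let $K_m$ be the largest integer with $2\bigl(K_m2^{K_m+1}\bigr)^{K_m}\leq m$. Then
$K_m\geq1$ and $K_m=(1-o(1))\sqrt{\log m}$. Put $g(m)=2^{K_m}$, and apply
Theorem~\ref{thm:tree} with $K=\min\{K_m,\floor{\log n}\}$ and $\lambda=K2^K$. As
$n\geq2^K$, we get $\rho\leq3n/2^K$. Finally, $2^K\geq\frac12\min\{n,g(m)\}$.
\end{proof}

\section{Optimal rank approximation}\label{sec:rank}

We now show that the dependence on $m$ in Corollary~\ref{cor:m} is right, up to the
constant in the exponent.

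An outcome $c$ cannot see the support that a competitor has below $c$. But if most of that
support is hidden, then the competitor can see $c$. So each outcome counts the competitors
that have half of the required support in plain view, and scales down its claim by their
number. Weaker outcomes may inflate this count, as in Section~\ref{sec:lower}. In that
case, we let the weaker outcomes claim at a lower threshold. The number of claimants
cannot keep growing quickly as the threshold falls, and this bounds the loss.

\paragraph{The claim rule $w^\theta$}
Fix a real threshold $\theta>0$. For $c\neq z$, let $r_\theta(c)$ be the least position $r$
such that at least $\theta$ records of $c$ have $\bot$ in entry $r$. Equivalently, it is
the least $r$ such that at least $\theta$ agents have $c$ in their top $r$ and above $z$.
If there is no such position, set $r_\theta(c)=\infty$ and $w^\theta_c=0$.

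Otherwise, call $b\notin\{c,z\}$ a \emph{rival} of $c$ if at least $\theta/2$ records of
$c$ contain $b$ or $\top$ among their first $r_\theta(c)$ entries. Let $\kappa_\theta(c)$
be one plus the number of rivals of $c$, and set
\[
w^\theta_c=\frac{1}{2H_m\,\kappa_\theta(c)}.
\]

\begin{lemma}\label{lem:rankclaim}
The claim rule $w^\theta$ is antitone and feasible.
\end{lemma}

\begin{proof}
Increasing the records creates no new blanks, so $r_\theta(c)$ does not decrease. An entry
equal to $b$ or $\top$ remains equal to $b$ or $\top$. Hence, as long as $r_\theta(c)$ is
finite, every rival remains a rival. So $w^\theta$ is antitone.

Next, consider distinct $a,b$ with $r_\theta(a)\leq r_\theta(b)<\infty$. We show that one
of them is a rival of the other. Let $A$ be the set of agents who have $a$ in their top
$r_\theta(a)$ and above $z$, so that $|A|\geq\theta$. If $j\in A$ prefers $a$ to $b$, then
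$a$ is among the first $r_\theta(a)\leq r_\theta(b)$ entries of the record of $b$ at $j$.
If she prefers $b$ to $a$, then $b$ is among the first $r_\theta(a)$ entries of the record
of $a$ at $j$. One of these two cases holds for at least $\theta/2$ agents, as required.

Consequently, any $i$ outcomes with finite $r_\theta$ have at least $\binom i2$ rivals in
total, counted with multiplicity, and so one of them has $\kappa_\theta\geq(i+1)/2$. The
$i$-th smallest value of $\kappa_\theta$ is therefore at least $i/2$, and
$\sum_c1/\kappa_\theta(c)\leq2H_m$.
\end{proof}

\begin{theorem}\label{thm:rank}
There is a polynomial-time LT mechanism with rank approximation
$O\bigl(2^{3\sqrt{\log m}}\log^2m\bigr)$.
\end{theorem}

\begin{proof}
Let $K=\ceil{\sqrt{\log m}}$ and $t=\ceil{\log m}+2K+2$. Let $\cM$ be the mechanism
in~\eqref{eq:combine} for the $t$ rules $w^\theta$ with
$\theta\in\Theta:=\{n/2^i:0\leq i<t\}$. It is LT, and its lottery is clearly computable in
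polynomial time.

Fix a profile and a position $r$, and let $\nu=\maxrank_r$. By averaging, $\nu\geq n/m$.
Choose $i_0$ so that $\theta_0=n/2^{i_0}$ satisfies $\nu/4<\theta_0\leq\nu/2$. Then
$1\leq i_0\leq\ceil{\log m}+1$. So the thresholds $\theta_k=\theta_0/4^k$ for
$0\leq k\leq K$ all belong to $\Theta$.

Let $D=\rank_r(z)$. If $D>\theta_K$, then the default alone gives
$\Exp[\rank_r(c)]\geq D/4\geq\nu/(16\cdot4^K)$, and we are done. So assume that
$D\leq\theta_K$.

For $c\neq z$, let $s(c)$ be the number of agents who have $c$ in their top $r$ and above
$z$. Then $\rank_r(c)-D\leq s(c)\leq\rank_r(c)$. Define
\[
N_k=\{c\neq z: s(c)\geq\theta_k\}\qquad(0\leq k\leq K).
\]
An outcome attaining $\nu$ is different from $z$, and has $s\geq\nu-D\geq\theta_0$. So
$\emptyset\neq N_0\subseteq N_1\subseteq\cdots\subseteq N_K\subseteq O$, and there is some
$k<K$ with
\begin{equation}\label{eq:growth}
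|N_{k+1}|\leq m^{1/K}|N_k|.
\end{equation}

Consider any $c\in N_k$. We have $r_{\theta_k}(c)\leq r$. Let $b$ be a rival of $c$ under
$w^{\theta_k}$. A record has $\top$ among its first $r$ entries only if the agent has $z$
in her top $r$, and there are $D$ such agents. A record has $b$ among its first $r$ entries
only if the agent is counted in $s(b)$. Hence
\[
s(b)\geq\frac{\theta_k}{2}-D\geq\frac{\theta_k}2-\theta_{k+1}=\theta_{k+1}.
\]
So $c$ and all of its rivals lie in $N_{k+1}$, which gives
$\kappa_{\theta_k}(c)\leq|N_{k+1}|$. By \eqref{eq:combine} and \eqref{eq:growth},
\[
\Exp[\rank_r(c)]\geq\sum_{c\in N_k}\frac{w^{\theta_k}_c}{4t}\cdot\theta_k
\geq\frac{|N_k|}{|N_{k+1}|}\cdot\frac{\theta_k}{8tH_m}
\geq\frac{\nu}{8tH_m\,4^K\,m^{1/K}},
\]
where we used $\theta_k\geq\theta_0/4^{K-1}>\nu/4^K$. Finally,
$4^Km^{1/K}\leq4\cdot2^{3\sqrt{\log m}}$ and $tH_m=O(\log^2m)$.
\end{proof}

Together with Corollary~\ref{cor:m} and random dictatorship, this shows that for all $n$
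and $m$, the optimal LT rank approximation lies between
$\frac16\min\bigl\{n,2^{(1-o(1))\sqrt{\log m}}\bigr\}$ and
$\min\bigl\{n,2^{(3+o(1))\sqrt{\log m}}\bigr\}$.

\section{Popularity and Condorcet winners}\label{sec:popular}

\subsection{The ordinal welfare factor}

The OWF compares our lottery with an outcome $o$ whose position may vary arbitrarily from
agent to agent, so there is no common position $r$ at which to count support. Instead, we
let each claimant choose its own set of supporters, and count rivals only within that set.
Two such sets may overlap very little. This forces the threshold to be squared at each
step, which is why the bound is weaker than that of Theorem~\ref{thm:rank}.

\paragraph{The claim rule $v^\beta$}
Fix $\beta\in(0,1]$. A \emph{witness} for $c\neq z$ is a set $T$ of at least $\beta n$
agents at which the record of $c$ is open. An outcome $b$ is a \emph{$T$-rival} of $c$ if
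it appears in the record of $c$ at no fewer than $\beta^2n/4$ agents of $T$. If $c$ has no
witness, set $v^\beta_c=0$. Otherwise, let $\eta_\beta(c)$ be one plus the minimum, over
all witnesses $T$, of the number of $T$-rivals of $c$, and set
\[
v^\beta_c=\frac{\beta}{4H_m\,\eta_\beta(c)}.
\]

\begin{lemma}\label{lem:owfclaim}
The claim rule $v^\beta$ is antitone and feasible.
\end{lemma}

\begin{proof}
If an open record decreases, then it stays open and gains no new outcome. So decreasing
the records preserves every witness $T$ and creates no $T$-rivals. Hence $v^\beta$ is
antitone.

For feasibility, let $C$ be a set of $i\geq1$ outcomes, each having a witness and
$\eta_\beta\leq h$. Shrinking a witness creates no rivals. So each $c\in C$ has a witness
$T_c$ of size exactly $s=\ceil{\beta n}$ with at most $h-1$ rivals. By the Cauchy--Schwarz
inequality,
\[
\sum_{a,b\in C}|T_a\cap T_b|=\sum_{j\in N}|\{c\in C:j\in T_c\}|^2\geq\frac{i^2s^2}{n}.
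\]
Call a pair $\{a,b\}$ of distinct outcomes of $C$ \emph{heavy} if
$|T_a\cap T_b|\geq s^2/(2n)$. In a heavy pair, one outcome, say $a$, is preferred to the
other by at least $s^2/(4n)\geq\beta^2n/4$ agents of $T_a\cap T_b$. Then $a$ is a
$T_b$-rival of $b$. So there are at most $i(h-1)$ heavy pairs. Bounding the diagonal terms,
the heavy pairs and the remaining pairs separately, we obtain
\[
\frac{i^2s^2}{n}\leq is+2i(h-1)s+\frac{i^2s^2}{2n}.
\]
This gives $i\leq4hn/s\leq4h/\beta$. Thus the $i$-th smallest value of $\eta_\beta$ is at
least $\beta i/4$, and $\sum_c1/\eta_\beta(c)\leq4H_m/\beta$.
\end{proof}

\begin{theorem}\label{thm:owf}
For every integer $K\geq1$, there is an LT mechanism with OWF at least
\[
\frac{8^{-2^K}}{K\,H_m\,m^{1/K}}.
\]
In particular, there is an LT mechanism with OWF $m^{-O(1/\log\log m)}$.
\end{theorem}

\begin{proof}
Let $\beta_k=4\cdot8^{-2^k}$, so that $\beta_0=\frac12$ and $\beta_{k+1}=\beta_k^2/4$. Let
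$\cM$ be the mechanism in~\eqref{eq:combine} for the rules
$v^{\beta_0},\ldots,v^{\beta_{K-1}}$.

Fix a profile and an outcome $o$. If $z\succeq_j o$ for at least half of the agents, then
the default alone contributes $n/8$, which exceeds the stated bound. So assume that more
than half of the agents prefer $o$ to $z$. Define
\[
T(c)=\{j:c\succeq_j o\succ_j z\},\qquad N_k=\{c:|T(c)|\geq\beta_kn\}\quad(0\leq k\leq K).
\]
Then $o\in N_0\subseteq\cdots\subseteq N_K$ and $z\notin N_K$. As before, there is some
$k<K$ with $|N_{k+1}|\leq m^{1/K}|N_k|$.

For $c\in N_k$, the set $T(c)$ is a witness under $v^{\beta_k}$. If $b$ is a $T(c)$-rival
of $c$, then $b\succ_j c\succeq_j o\succ_j z$ for at least $\beta_k^2n/4=\beta_{k+1}n$
agents $j$, and so $b\in N_{k+1}$. Hence $\eta_{\beta_k}(c)\leq|N_{k+1}|$. Each $c\in N_k$
is weakly preferred to $o$ by at least $\beta_kn$ agents, so
\[
\frac1n\Exp\bigl[|\{j:c\succeq_j o\}|\bigr]
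\geq\frac{|N_k|}{4K}\cdot\frac{\beta_k}{4H_m|N_{k+1}|}\cdot\beta_k
\geq\frac{\beta_{k+1}}{4KH_m\,m^{1/K}}
\geq\frac{8^{-2^K}}{KH_m\,m^{1/K}}.
\]
For the last assertion, let $m\geq4$ and take $K=\ceil{\frac12\log\log m}$. Then
$8^{2^K}\leq2^{6\sqrt{\log m}}$ and $m^{1/K}\leq m^{2/\log\log m}$.
\end{proof}

We do not know how to run this mechanism in polynomial time, since $\eta_\beta$ is a
minimum over sets of agents.

\subsection{Supermajority winners}

An outcome is an \emph{$\alpha$-Condorcet winner} if, for every other outcome $b$, more
than $\alpha n$ agents prefer it to $b$. In the profile of Theorem~\ref{thm:tree}, the
outcome $o^*$ is nearly a $\frac12$-Condorcet winner, and yet it receives almost no
probability. A larger majority changes the picture completely.

\begin{theorem}\label{thm:condorcet}
(i) There is a fully LT-implementable social choice function that returns the
$\frac34$-Condorcet winner whenever one exists.

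\noindent(ii) Let $m=3$, let $n$ be divisible by $3$, and let $\frac12\leq\alpha<\frac23$.
No LT mechanism gives every $\alpha$-Condorcet winner probability greater than $\frac23$.
\end{theorem}

\begin{proof}
For part (i), set $w_c=1$ if, for every $b\neq c$, more than $n/2$ records of $c$ are open
and do not contain $b$. Otherwise set $w_c=0$. This rule is antitone. If $w_c=1$, then a
strict majority prefers $c$ to each other outcome, so at most one outcome has $w_c=1$. By
Lemmas~\ref{lem:complete} and~\ref{lem:char}(ii), the function that returns this outcome
if it exists, and $z$ otherwise, is fully LT-implementable.

Let $c$ be a $\frac34$-Condorcet winner. If $c\neq z$, then for every $b\neq c$, more than
$n/2$ agents prefer $c$ to both $b$ and $z$, so $w_c=1$. If $c=z$, then no other outcome
has more than $n/2$ open records, so $z$ is returned.

For part (ii), consider three equal groups with rankings $(a,b,c)$, $(b,c,a)$ and
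$(c,a,b)$. Changing the second ranking to $(b,a,c)$ leaves the upper lists of $b$
unchanged, and makes $a$ an $\alpha$-Condorcet winner. If $a$ then has probability greater
than $\frac23$, Lemma~\ref{lem:char}(i) shows that $b$ has probability less than $\frac13$
in the original profile. The same argument applies to $a$ and to $c$, which is a
contradiction.
\end{proof}

\appendix

\section{Quality of strongly truthful mechanisms}\label{app:strong}

For comparison, we record what Gibbard's theorem implies for the measures studied here.
The argument is in the style of~\cite{Procaccia10}. The theorem~\cite{Gibbard77} states
that every strongly truthful mechanism is a mixture, with weights that do not depend on
the profile, of \emph{unilateral} mechanisms, which depend on a single agent's ranking,
and \emph{duple} mechanisms, which only ever return two fixed outcomes.

\begin{proposition}
Let $m\geq25$ and $n=\floor{\sqrt m}$. Every strongly truthful mechanism has rank
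approximation at least $n/2$ and OWF at most $2/n$. On some profile, it gives a
$\frac34$-Condorcet winner probability at most $1/n$.
\end{proposition}

\begin{proof}
We draw a random profile. Choose an outcome $o$ and pairwise disjoint sets
$A_1,\ldots,A_n\subseteq O\setminus\{o\}$ of size $n-1$, uniformly at random. Agent $j$
ranks $A_j\cup\{o\}$ first and the other outcomes afterwards, both in uniformly random
order.

Given the ranking of a single agent, $o$ is uniformly distributed over her top $n$. So a
unilateral mechanism returns $o$ with probability at most $1/n$. A duple mechanism returns
$o$ with probability at most $2/m\leq1/n$. Hence, on some profile of this form, the given
mechanism returns $o$ with probability at most $1/n$.

On this profile, $\rank_n(o)=n$ and $\rank_n(c)\leq1$ for all $c\neq o$. So the expected
value of $\rank_n$ is at most $2$. An agent who weakly prefers $c$ to $o$ has $c$ in her
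top $n$, so this bounds both the rank approximation and the OWF. Finally, $o$ is preferred
to each other outcome by at least $n-1>\frac34n$ agents.
\end{proof}

\end{document}
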